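\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}
\title{Polygons with Many Sides and the Saturation Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

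\begin{abstract}
The side-lengths of closed $n$-gons in a symmetric space $G/K$, with $G$ complex, detect invariants in $n$-fold tensor products of representations of $G$, but only after the highest weights are dilated. The saturation conjecture of Kapovich and Millson predicts that no dilation is needed when $G$ is simply laced. We prove this for $E_6$ and $E_7$ when at least $14$ of the weights are essential, and for $E_8$ when at least $21$ are. A weight is essential if its stabilizer does not contain a Weyl group of type $E_6$; the weights may be small and singular, and the side-lengths may lie on the boundary of their cone. We also prove saturation for $Spin(2m)$ with any number of factors, starting from the known case of three. In these cases the existence problems for Euclidean polygons, polygons in $G/K$, polygons with special vertices in the $p$-adic building, and tensor invariants are equivalent. The case of three factors in type $E$ is not settled here.
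\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple complex Lie group with simply laced root system $\Phi$. Let $K$ be a maximal compact subgroup and $T\subset K$ a maximal torus. We write $W$ for the Weyl group and $Q\subset P$ for the root and weight lattices. Using the invariant inner product for which roots have squared length $2$, we regard weights as elements of $\ft\subset\fk$. For $\mu\in P$ let $V(\mu)$ be the irreducible representation with extremal weight $\mu$.

Let $\la=(\la_1,\dots,\la_n)$ be an $n$-tuple of dominant weights. A Euclidean $n$-gon with side-lengths $\la$ is a tuple $(X_1,\dots,X_n)$ with $X_i\in\Ad(K)\la_i$ and $X_1+\dots+X_n=0$. We let $M_\la$ be the space of these $n$-gons modulo $K$, and we put $|\la|=\la_1+\dots+\la_n$.

For $K=SU(2)$ these are polygons in $\E^3$. Kapovich, Millson and Treloar \cite{KMT} showed that the Gauss map identifies the corresponding space of polygons in hyperbolic $3$-space with the same Mumford quotient as $M_\la$. Kapovich, Leeb and Millson \cite{KLM1,KLM2,KLM3} carried the Gauss map to all nonpositively curved symmetric spaces and to Euclidean buildings, and found the same possible side-lengths in each. By the Kempf--Ness theorem, $M_\la\ne\emptyset$ if and only if $V(k\la_1)\otimes\dots\otimes V(k\la_n)$ has a nonzero invariant for some $k\ge1$. What the geometry leaves undecided is whether one can take $k=1$.

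\begin{defn}
We say that $\la$ is \emph{admissible} if $M_\la\neq\emptyset$ and $|\la|\in Q$. We say that $\la$ \emph{has an invariant} if $(V(\la_1)\otimes\dots\otimes V(\la_n))^G\ne0$.
\end{defn}

A tuple that has an invariant is admissible. The saturation conjecture, stated for triples in \cite{KM2}, asserts the converse.

Call a weight of $E_6$, $E_7$ or $E_8$ \emph{essential} if it is not orthogonal to any root subsystem of type $E_6$. In Bourbaki's numbering, a dominant weight is essential when it has a nonzero coefficient at one of $\omega_1,\dots,\omega_6$. In particular every nonzero weight of $E_6$ is essential. Our main result is (see \S\ref{SE})

\begin{thm}\label{E}
Let $G$ be of type $E_6$, $E_7$ or $E_8$ and let $\la$ be admissible. Suppose that at least $14$ of the $\la_i$ are essential, or at least $21$ in type $E_8$. Then $\la$ has an invariant.
\end{thm}

In type $D$ no hypothesis on the sides is required (see \S\ref{SD}).

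\begin{thm}\label{D}
For $G=Spin(2m)$, $m\geq 4$, and for every $n$, every admissible $n$-tuple has an invariant.
\end{thm}

\begin{rem}
Saturation in type $A$ is the theorem of Knutson and Tao \cite{KT}. For triples it was proved for $Spin(8)$ in \cite{KKM}, for $Spin(10)$ and $Spin(12)$ in \cite{Kie}, and for every $Spin(2m)$ in the recent preprint \cite[Theorem 1.1]{OAI}. These results are the case $n=3$ of Theorem \ref{D}, and we use them to start an induction on $n$. Theorem \ref{E} for $E_6$ and $E_7$ needs only $m\le6$. For $E_6,E_7,E_8$ the general theorem of \cite{KM3} produces an invariant after dilation by $36$, $144$, $3600$ respectively.
\end{rem}

We do not prove the conjecture in type $E$ for polygons with few sides, and in particular we do not prove it for triangles. What remains is bounded by

\begin{thm}\label{eight}
If every admissible $n$-tuple with $n\le8$ has an invariant in types $E_6$, $E_7$ and $E_8$, then the same is true for all $n$.
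\end{thm}

Let $\mathcal B$ be the Bruhat--Tits building of the split adjoint group of type $\Phi$ over a nonarchimedean local field. Its coweight lattice is $P$. We obtain

\begin{cor}
Suppose that $G$ has type $D$, or that $G$ has type $E$ and $\la$ has as many essential weights as in Theorem \ref{E}. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\la$ is admissible.
\item[(ii)] $|\la|\in Q$ and there is a closed $n$-gon in $G/K$ with side-lengths $\la$.
\item[(iii)] There is a closed $n$-gon in $\mathcal B$ with special vertices and side-lengths $\la$.
\item[(iv)] $\la$ has an invariant.
\end{itemize}
\end{cor}

\noindent Indeed (iv) implies (iii) by \cite{KLM3,Ha}, while (iii) implies (i) and (i) is equivalent to (ii) by \cite{KLM1,KLM2,KLM3}.

The proofs rest on two theorems that hold for every $n$. The first treats the case in which $M_\la$ has no singular or orbifold points (see \S\ref{Sgit}).

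\begin{thm}\label{free}
Suppose that $\la$ is admissible and that the stabilizer in $K$ of every $n$-gon with side-lengths $\la$ is the center of $K$. Then $\la$ has an invariant.
\end{thm}

The second permits induction on the group (see \S\ref{Str}). By a \emph{subsystem} we mean a subset $\Psi\subset\Phi$ with $\Psi=\Phi\cap\Z\Psi$. Let $K_\Psi\supset T$ be the connected subgroup of $K$ with roots $\Psi$, and let $V^\Psi(\mu)$ be its irreducible representation with extremal weight $\mu$.

\begin{thm}\label{transfer}
Let $\mu_1,\dots,\mu_n\in P$. If $V^\Psi(\mu_1)\otimes\dots\otimes V^\Psi(\mu_n)$ has a nonzero $K_\Psi$-invariant, then $V(\mu_1)\otimes\dots\otimes V(\mu_n)$ has a nonzero $G$-invariant.
\end{thm}

\begin{rem}
For $\Psi=\emptyset$ this is the PRV theorem of Kumar \cite{Ku} and Mathieu \cite{Mat}. For results on subsystems of rank one see \cite{MPR}.
\end{rem}

The main theorems are deduced as follows. By Theorems \ref{free} and \ref{transfer}, a minimal counterexample has a polygon in a proper subgroup $K_H$ of full semisimple rank, and the sum of the weights of this polygon generates the finite group $Q/\Z H$. We choose $H$ of the largest possible index $c$. We cut the polygon along a diagonal and stretch the diagonal until the two halves lie in subgroups of complementary ranks. If one half can be opened in the direction of a suitable root, the diagonal starts to move along a line towards a lattice point. It must get there, because an obstacle would produce a subgroup of index greater than $c$. Seven nonzero sides are enough to supply the root.

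The use of diagonals goes back to the bending systems of \cite{KM1,KMT}. The idea of removing a lattice obstruction by adjoining one root and moving along the resulting relation appears in \cite{OAI}, for paths in type $D$.

\section{Open polygons and the motion of their endpoints}\label{Sopen}

In this section we describe how the endpoint of an open polygon can move while its side-lengths stay fixed.

\subsection{Regular chains}

Let $\Psi$ be a subsystem. The center of $K_\Psi$ is the subgroup $Z_\Psi\subset T$ on which all roots of $\Psi$ are trivial. Its character group is $P/\Z\Psi$, its Lie algebra is $\fz_\Psi=\ft\cap\Psi^\perp$, and its fixed subalgebra in $\fk$ is $\fk_\Psi$.

Let $\mu=(\mu_i)_{i\in I}$ be a finite family of weights, not necessarily dominant, with sum $|\mu|$. A \emph{$(\Psi,\mu)$-chain ending at $\eta\in\ft$} is a family $X=(X_i)$ with $X_i\in\Ad(K_\Psi)\mu_i$ and $\sum X_i=\eta$. We let $F(\Psi,\mu)$ be the set of endpoints of such chains. It is a compact subset of the affine space $|\mu|+\R\Psi$, and interior points will always be taken relative to this space. The chain $X$ is \emph{regular} if its centralizer in $\fk_\Psi$ is $\fz_\Psi$.

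\begin{lem}\label{levi}
\begin{itemize}
\item[(i)] The endpoint of a regular chain is an interior point of $F(\Psi,\mu)$.
\item[(ii)] If a $(\Psi,\mu)$-chain ending at $\eta$ is not regular, then there is a regular $(\Psi',\mu')$-chain ending at $\eta$, where $\Psi'\subset\Psi$ has smaller rank and each $\mu_i'$ is conjugate to $\mu_i$ under the Weyl group of $\Psi$.
\end{itemize}
\end{lem}
\begin{proof}
At a regular chain the sum map from $\prod\Ad(K_\Psi)\mu_i$ to $|\mu|+[\fk_\Psi,\fk_\Psi]$ is a submersion. This gives (i).

For (ii), let $\mathfrak a$ be a maximal abelian subalgebra of the centralizer of $X$ in $\fk_\Psi$. It strictly contains $\fz_\Psi$ and commutes with $\eta$. After conjugating by an element of $K_\Psi$ that fixes $\eta$, we have $\mathfrak a\subset\ft$. Put $\Psi'=\Psi\cap\mathfrak a^\perp$. Then all $X_i$ lie in $\fk_{\Psi'}$, and their centralizer there is $\mathfrak a=\fz_{\Psi'}$.
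\end{proof}

\subsection{The symplectic slice}

Let $X$ be a regular $(\Psi,\mu)$-chain ending at $\eta$. We now regard it as a point of the Hamiltonian $K$-manifold $\prod\Ad(K)\mu_i$, whose momentum map is the sum. Let $S\supset Z_\Psi$ be its stabilizer in $K$, and put $\fm=\fk_\eta\cap\fs^\perp$, where $\fk_\eta$ is the centralizer of $\eta$.

The normal form of Marle, Guillemin and Sternberg \cite{Mar,GS} identifies an invariant neighborhood of $X$ with a neighborhood of the zero section in $K\times_S(\fm\times N)$. In this model the momentum map is
\begin{equation}\label{mgs}
[k,u,v]\longmapsto\Ad(k)\bigl(\eta+u+\psi(v)\bigr).
\end{equation}
Here $N$ is the symplectic slice, a unitary representation of $S$, and $\psi:N\to\fs$ is its quadratic momentum map.

We choose signs so that the tangent space to $\Ad(K)\xi$ at $\xi\in\ft$ has as weights the roots $\al$ with $(\al,\xi)>0$. In the direction of such a root, the projection of the orbit to $\ft$ moves from $\xi$ by negative multiples of $\al$. Accordingly, if $v\ne0$ is a $Z_\Psi$-weight vector of weight $\al+\Z\Psi$, then the $\fz_\Psi$-component of $\psi(v)$ is a negative multiple of the $\fz_\Psi$-component of $\al$.

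Let $H\supset\Psi$ be a subsystem and let $\si\in Q/\Z H$ be nonzero. We write $\Phi_\si$ for the set of roots in the class $\si$, and for $\xi\in\ft$ we put
$$
n_\si(\xi)=\#\{\al\in\Phi_\si:(\al,\xi)>0\}.
$$
Let $N_\si$ and $\fm_\si$ be the $\si$-weight spaces of $Z_H$ in $N$ and in $\fm\otimes\C$.

\begin{lem}\label{count}
Every weight of $Z_\Psi$ on $N$ is the class of a root, and
$$
\dim N_\si=\sum_{i\in I}n_\si(\mu_i)-n_\si(\eta)-\dim\fm_\si\ \ge\ \sum_{i\in I}n_\si(\mu_i)-\#\Phi_\si .
$$
\end{lem}
\begin{proof}
As a symplectic $Z_\Psi$-module, the tangent space at $X$ is
$$
T_\eta(\Ad(K)\eta)\oplus(\fm\oplus\fm^*)\oplus N.
$$
The middle summand, with a compatible complex structure, is $\fm\otimes\C$. Since $K_\Psi$ centralizes $Z_\Psi$, the tangent space at $X$ is isomorphic to the tangent space at $(\mu_i)$. This proves the first assertion and the equality. The inequality holds because $\fm_\si$ lies in the sum of the root spaces for the roots in $\Phi_\si$ orthogonal to $\eta$.
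\end{proof}

\begin{lem}\label{move}
Suppose that the class of the root $\al$ is a weight of $Z_\Psi$ on $N$. Put $\Psi^+=\Phi\cap(\Z\Psi+\Z\al)$. Then $\eta+u-t\al\in F(\Psi^+,\mu)$ for all small $u\in\R\Psi$ and all small $t\ge0$.
\end{lem}
\begin{proof}
By regularity, the $Z_\Psi$-fixed part of $\fs$ is $\fz_\Psi$. Hence $\R\Psi\subset\fm$. Let $v\ne0$ be a vector of the given weight. Since $Z_\Psi$ multiplies $v$ by scalars of modulus one, it fixes $\psi(v)$. So $\psi(v)\in\fz_\Psi$, and $\psi(v)$ is a negative multiple of $\al$ modulo $\R\Psi$.

By \eqref{mgs}, the points $[1,u',rv]$ with $u'\in\R\Psi$ and $r\ge0$ small therefore reach all the stated endpoints. These points are fixed by $Z_{\Psi^+}$, so their components lie in $\fk_{\Psi^+}$. Now $\Ad(K)\mu_i\cap\fk_{\Psi^+}$ is a finite union of $K_{\Psi^+}$-orbits. By continuity the $i$-th component stays in the orbit of $X_i$, which is the orbit of $\mu_i$.
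\end{proof}

\section{The geometric invariant theory of polygons without symmetries}\label{Sgit}

In this section we prove Theorem \ref{free}. We construct an anticanonical divisor on a variety over $M_\la$, show that it has a stratum which is a point, and extend a section from that point. The divisor comes from the failure of consecutive flags to be opposite. It is familiar from the work of Fock and Goncharov \cite{FG} and of Goncharov and Shen \cite{GoS}.

Let $Y=\prod G/P_i$ be the product of the flag varieties $\Ad(K)\la_i$, and let $L$ be the ample line bundle on $Y$ defined by $\la$. By \cite{KN,Kir}, $M=M_\la$ is the Mumford quotient of $Y$, and the stabilizers of the closed semistable orbits are the complexifications of the stabilizers of polygons. Under the hypothesis of the theorem, all semistable points are therefore stable, $M$ is smooth, and $Y^{ss}\to M$ is a principal bundle for the adjoint group.

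Since $|\la|\in Q$, the center acts trivially on $L$, so $L$ descends to an ample line bundle $A$ on $M$. A section of $A$ is an invariant section of $L$ over $Y^{ss}$. It extends to $Y$, because a power of it does and $Y$ is normal. Thus it suffices to prove that $H^0(M,A)\ne0$. We may assume $\dim M>0$.

\subsection{Closed galleries}

Fix a reduced word $s_1\cdots s_\ell$ for the longest element of $W$. Let $Z$ be the Bott--Samelson variety of sequences $(B_0,\dots,B_\ell)$ of Borel subgroups in which $B_{j-1}$ and $B_j$ are equal or in relative position $s_j$. It is smooth, and the conditions $B_{j-1}=B_j$ define a simple normal crossing divisor $\partial Z$.

Let $L(\rho)$ be the square root of the anticanonical bundle of $G/B$. Then $\omega_Z(\partial Z)$ is the pullback of $L(\rho)^{-1}\boxtimes L(\rho)^{-1}$ under $(B_0,B_\ell)$. Indeed, \cite[\S2.2]{BK} gives this up to a line bundle pulled back under $B_0$, and reversing the sequence determines that bundle.

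Let $\widehat Y\subset Z^n$ be the set of $n$-tuples of sequences in which each begins where the previous one ends, cyclically, and such that the $n$ junctions project to a point of $Y^{ss}$. The map $\widehat Y\to Y^{ss}$ is projective and surjective, with connected fibers.

\begin{lem}
The variety $\widehat Y$ is smooth. The boundary of $Z^n$ cuts out on it a simple normal crossing divisor $\widehat D$, and $\omega_{\widehat Y}(\widehat D)$ is equivariantly trivial.
\end{lem}
\begin{proof}
The set $\widehat Y$ is open in the inverse image of a diagonal $(G/B)^n\subset(G/B)^{2n}$. We claim that at points of $\widehat Y$ every boundary stratum of $Z^n$ is transverse to this diagonal. The strata are $G^n$-stable, so it is enough to show that
$$
\fg^n\to\bigoplus_i\fg/\mathfrak b_i,\qquad (x_i)\mapsto(x_i-x_{i+1}),
$$
is onto, where the $\mathfrak b_i$ are the Borel subalgebras at the junctions. The dual of the cokernel is the intersection of their nilradicals. This is zero, because points of $Y^{ss}$ have finite stabilizers. The first two assertions follow.

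The determinant of the normal bundle of the diagonal contributes $L(\rho)^2$ at each junction. This cancels the two factors $L(\rho)^{-1}$ coming from the adjacent copies of $Z$, and the last assertion follows by adjunction. The isomorphisms are equivariant since $G$ is semisimple.
\end{proof}

Passing to quotients, we obtain a smooth projective variety $\widehat M$, a surjection $\widehat M\to M$ with connected fibers, and a simple normal crossing divisor $D$ with $\omega_{\widehat M}(D)\cong\cO$.

\subsection{Extending a section from a corner}

\begin{lem}
The pair $(\widehat M,D)$ has a stratum which is a point.
\end{lem}
\begin{proof}
Let $\Sigma$ be a minimal closed stratum, where we allow $\Sigma=\widehat M$. It is smooth and projective, and its canonical bundle is trivial by adjunction. We will show that it is unirational, which forces it to be a point.

The inverse image of $\Sigma$ in $\widehat Y$ is irreducible. By minimality, it is open in the variety $C$ of closed sequences $(B_0,B_1,\dots,B_{n\ell}=B_0)$ in which a prescribed set of steps have $B_{j-1}=B_j$ and the other steps do not.

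Following Deodhar \cite{De}, we partition $C$ by the positions $w_j\in W$ of $B_j$ relative to $B_0$. The closing condition is simply $w_{n\ell}=1$. Once $B_0,\dots,B_{j-1}$ and $w_j$ are given, the possible $B_j$ form an affine line, a punctured affine line, a point, or the empty set. Each nonempty piece is thus an iterated Zariski locally trivial bundle over $G/B$ with rational fibers. One of the finitely many pieces is birational to the inverse image of $\Sigma$.
\end{proof}

We will use the following form of Koll\'ar's vanishing theorem \cite[Theorem 6.3]{Fu}. Let $g:M'\to M$ be a morphism of projective varieties with $M'$ smooth, let $B$ be a reduced simple normal crossing divisor on $M'$, and let $A$ be ample on $M$. Then $H^1(M,g_*\omega_{M'}(B)\otimes A)=0$.

Let $M'$ be the blow-up of $\widehat M$ at a point stratum, $E$ the fiber over that point, and $D'$ the reduced inverse image of $D$. Then $\omega_{M'}(D')$ is trivial, so $\omega_{M'}(D'-E)\cong\cO(-E)$. Since $g:M'\to M$ has connected fibers, $g_*\cO(-E)$ is the ideal sheaf of the point $g(E)$. By the vanishing theorem, $A$ has a section that is nonzero at this point. This proves Theorem \ref{free}. \qed

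\section{Transfer of invariants from a subsystem}\label{Str}

In this section we prove Theorem \ref{transfer}. Decomposing the tensor product one factor at a time, we see that it is enough to prove

\begin{prop}\label{triple}
Let $\la,\mu,\nu\in P$. If $V^\Psi(\nu)\subset V^\Psi(\mu)\otimes V^\Psi(\la)$, then $V(\nu)\subset V(\mu)\otimes V(\la)$.
\end{prop}

In this section only, $\la$ and $\mu$ are single weights. Choose simple roots $\al_k$ for $\Psi$. We may assume that $\la,\mu,\nu$ are dominant for $\Psi$. Then $\la+\mu-\nu=\sum v_k\al_k$ with integers $v_k\ge0$. For a sequence $\beta=(\beta_1,\dots,\beta_m)$ of these simple roots with sum $\la+\mu-\nu$, let $\Theta(\beta)$ be the coefficient of $(t_1\cdots t_m)^{-1}$ in
\begin{equation}\label{theta}
\prod_{a<b}(t_b-t_a)^{(\beta_a,\beta_b)}\ \prod_a t_a^{-(\la,\beta_a)}(1-t_a)^{-(\mu,\beta_a)},
\end{equation}
expanded in the region $|t_1|<\dots<|t_m|<1$. Integrands of this kind occur in the work of Schechtman and Varchenko \cite{SV}. We will interpret $\Theta(\beta)$ once in terms of $G$ and once in terms of $\Psi$.

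\subsection{Vertex operators}

\begin{lem}\label{voa}
If some $\Theta(\beta)$ is nonzero, then $V(\nu)\subset V(\mu)\otimes V(\la)$.
\end{lem}
\begin{proof}
We use the lattice construction of the level one modules \cite{FK}. Let $\mathcal F=\bigoplus_{\xi\in P}\mathcal F_\xi$, where $\mathcal F_\xi$ is the Fock space with lowest vector $e^\xi$, of energy $(\xi,\xi)/2$. The Lie algebra $\fg$ acts on $\mathcal F$, preserving energy. The weight spaces are the $\mathcal F_\xi$, and a root vector $x_\al$ acts as the residue of the vertex operator $Y(e^\al,t)$.

For dominant $\xi$ the vector $e^\xi$ is a highest weight vector. For any $\xi$ it spans the space of vectors of its weight and energy. Hence $U_\xi=U(\fg)e^\xi$ is isomorphic to $V(\xi)$ for all $\xi\in P$.

The vertex operators extend to intertwining operators $\mathcal Y(u,z)$ between the level one modules \cite[Chapter 12]{DL}, and these commute with $\fg$ in the sense that $[x,\mathcal Y(u,z)]=\mathcal Y(xu,z)$. Taking the component of energy $(\nu,\nu)/2$ at $z=1$ gives a $\fg$-homomorphism $U_\mu\otimes U_\la\to\mathcal F$. It sends
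$$
e^\mu\otimes x_{-\beta_m}\cdots x_{-\beta_1}e^\la
$$
to a multiple of $e^\nu$. By the product formula for vertex operators, the coefficient of $e^\nu$ in $\mathcal Y(e^\mu,1)Y(e^{-\beta_m},t_m)\cdots Y(e^{-\beta_1},t_1)e^\la$ is a nonzero constant times \eqref{theta}. So the multiple is a nonzero constant times $\Theta(\beta)$, and the image contains $U_\nu$.
\end{proof}

\subsection{Segre numbers on quiver varieties}

We recall what we need from \cite{Na}. Let $\mathfrak M(v)$ be the smooth quiver variety for the Dynkin diagram of $\Psi$, with dimension vector $v$ and framing spaces $W_k$ of dimensions $(\la,\al_k)$. Its points are data $(B,i,j)$ satisfying the moment map equations, such that $\ker j$ contains no nonzero $B$-stable graded subspace. Let $\mathcal V_k$ be the tautological bundles. For each $k$ there is a complex
$$
\mathcal V_k\xrightarrow{\ a\ }W_k\oplus\bigoplus_{l\sim k}\mathcal V_l\xrightarrow{\ b\ }\mathcal V_k
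$$
in which $a$ is injective on fibers. Let $\mathfrak L(v)\subset\mathfrak M(v)$ be the projective Lagrangian subvariety on which $i=0$ and $B$ is nilpotent. We use two facts.

\begin{itemize}
\item[(a)] The sum of the groups $H_{top}(\mathfrak L(v))$ is the irreducible module with highest weight $\la$ for the semisimple Lie algebra of $\Psi$. The highest vector is the class of the point $\mathfrak L(0)$. Up to sign, the lowering operator $F_k$ is convolution with the Hecke correspondence, a smooth Lagrangian in $\mathfrak M(v)\times\mathfrak M(v+\al_k)$ \cite[Theorems 5.7 and 10.2]{Na}.
\item[(b)] The irreducible components of the $\mathfrak L(v)$ form the crystal of this module, and $\varepsilon_k$ is the generic value of $\dim\operatorname{coker}b$ \cite{Sa}.
\end{itemize}

Put $\mathcal S=\bigoplus_k\mathcal V_k^{\oplus(\mu,\al_k)}$. Let $F_\beta\in H_{top}(\mathfrak L(v))$ be obtained from the highest vector by applying the lowering operators for $\beta_1,\dots,\beta_m$ in turn. The residue calculation in the next lemma is a standard one; compare \cite{Va}.

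\begin{lem}\label{res}
$\Theta(\beta)=\pm\int_{F_\beta}c(\mathcal S)^{-1}$.
\end{lem}
\begin{proof}
To enlarge a point of $\mathfrak M(v')$ by one dimension at the vertex $k$ is to choose a line in $\ker b/\operatorname{im}a$. So the Hecke correspondence is the zero scheme of the section of $\operatorname{Hom}(\cO(-1),\mathcal V_k)$ defined by $b$ on the bundle of lines $\mathbb P(\operatorname{coker}a)$. Being Lagrangian, it has the expected dimension $\dim\mathfrak M(v')+(\la-v',\al_k)-1$.

Let $x_{l,r}$ be the Chern roots of $\mathcal V_l$ on $\mathfrak M(v')$. The enlarged bundle at $k$ has the additional root $t=c_1(\cO(-1))$. Let $p(x,t)$ be a polynomial in the Chern classes of the enlarged bundles. By the projective bundle formula, its push-forward to $\mathfrak M(v')$ is, up to sign, the coefficient of $t^{-1}$ in the expansion at $t=\infty$ of
$$
p(x,t)\ t^{-(\la,\al_k)}\ \prod_r(t-x_{k,r})^2\ \prod_{l\sim k}\prod_r(t-x_{l,r})^{-1}.
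$$
One factor $\prod_r(t-x_{k,r})$ is the Euler class of the section, and the other comes from $\operatorname{coker}a$. We apply this $m$ times, starting with the homogeneous part of $\prod_{k,r}(1-x_{k,r})^{-(\mu,\al_k)}$ of degree $\dim\mathfrak L(v)$. That part agrees up to sign with the corresponding part of $c(\mathcal S)^{-1}$.
\end{proof}

We can now prove Proposition \ref{triple}. If $v=0$, the empty sequence has $\Theta=1$, so assume $v\neq0$. By (b) and the tensor product rule for crystals \cite{Kas}, the hypothesis gives a component $C$ of $\mathfrak L(v)$ with $\varepsilon_k(C)\le(\mu,\al_k)$ for all $k$. A general point of $C$ is then a nilpotent module generated by $(\mu,\al_k)$ vectors at each vertex $k$. In other words, it is generated by a general vector in the fiber of $\mathcal S$.

Associate to a vector $y$ of a module the function $q\mapsto j(B_qy)$ on paths $q$ of length at most $m$. By stability and nilpotence, this embeds every module in $\mathfrak L(v)$ in one fixed finite-dimensional module, and the image determines the point of $\mathfrak L(v)$. So $\mathcal S|_C$ is a subbundle of a trivial bundle. The resulting map from $\mathbb P(\mathcal S|_C)$ to projective space is generically injective, since a generating vector determines its module. Hence $\int_Cc(\mathcal S)^{-1}$ is the degree of the image, and it is positive.

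By (a), the class $[C]$ is a linear combination of the $F_\beta$. Lemma \ref{res} shows that some $\Theta(\beta)$ is nonzero, and Lemma \ref{voa} completes the proof. \qed

\section{Cutting a polygon along an integral diagonal}\label{Scut}

\subsection{Critical side-lengths}

A \emph{reduction} of $\la$ is a pair $(\Psi,\mu)$ with $\mu_i\in W\la_i$ and $0\in F(\Psi,\mu)$. It is \emph{proper} if $\Psi\ne\Phi$, and its \emph{index} is $[Q:\Z\Psi]$.

Suppose that $(\Psi,\mu)$ is a reduction with $|\mu|\in\Z\Psi$. Then the projection of $\mu$ to each simple factor of $K_\Psi$ is admissible, after being made dominant, and the center acts trivially on $\bigotimes V^\Psi(\mu_i)$. If all these projections have invariants, then so does $\la$, by Theorem \ref{transfer}. This leads to

\begin{defn}
An admissible tuple $\la$ is \emph{critical} if it has no invariant and $|\mu|\notin\Z\Psi$ for every proper reduction $(\Psi,\mu)$.
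\end{defn}

\begin{lem}\label{crit}
A critical tuple has a proper reduction. For every proper reduction $(H,\mu)$, the group $Q/\Z H$ is finite cyclic and is generated by $|\mu|$. Up to conjugacy, $H$ is obtained by deleting from the extended Dynkin diagram one node, whose mark is the index.
\end{lem}
\begin{proof}
By Theorem \ref{free}, some polygon is fixed by a noncentral element, which we may take in $T$. The roots that are trivial on this element give a proper reduction.

Let $(H,\mu)$ be any proper reduction. If $H$ did not have full rank, then $\Psi=\Phi\cap\R H$ would be proper, with $|\mu|\in Q\cap\R H=\Z\Psi$. So $Q/\Z H$ is finite.

We now use the theorem of Borel and de Siebenthal \cite{BdS}. Let $\chi$ be a nontrivial unitary character of $Q$ such that $H_\chi=\Phi\cap\ker\chi$ has full rank. Then $\chi$ comes from a vertex of the alcove, $H_\chi$ is obtained by deleting the corresponding node, and $\Z H_\chi=\ker\chi$ has index equal to the mark of that node.

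If $|\mu|$ did not generate $Q/\Z H$, some such $\chi$ would be trivial on $\Z H$ and on $|\mu|$. The reduction $(H_\chi,\mu)$ would contradict criticality. So $|\mu|$ is a generator, and $H=H_\chi$ for a faithful character $\chi$ of $Q/\Z H$.
\end{proof}

In type $A$ all marks equal $1$, so there are no critical tuples. By induction on the rank we recover the known fact that all admissible tuples in type $A$ have invariants.

\subsection{Rigid cuts}

Let $\{1,\dots,n\}=I\amalg J$, and write $\mu_I$ and $\mu_J$ for the corresponding subfamilies of $\mu$. A \emph{cut along $I$} is a quadruple $(\Psi_1,\Psi_2,\mu,\eta)$ with $\mu_i\in W\la_i$ and
$$
\eta\in F(\Psi_1,\mu_I),\qquad -\eta\in F(\Psi_2,\mu_J).
$$
The two chains fit together to form a polygon with diagonal $\eta$. This gives a reduction whose subsystem is
$$
\langle\Psi_1,\Psi_2\rangle=\Phi\cap(\Z\Psi_1+\Z\Psi_2).
$$
The cut is \emph{integral} if $\eta\in|\mu_I|+\Z\Psi_1$ and $-\eta\in|\mu_J|+\Z\Psi_2$. It is \emph{rigid} if $\R\Psi_1\cap\R\Psi_2=0$ and both chains can be chosen regular. For a rigid cut we fix such a choice of chains.

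\begin{lem}\label{rigid}
If $(\Psi_1,\Psi_2,\mu,\eta)$ is a cut along $I$, then there is a rigid cut along $I$ whose subsystems are contained in $\Psi_1$ and $\Psi_2$ respectively.
\end{lem}
\begin{proof}
Among the cuts with such subsystems, take one for which the sum of the two ranks is least. By Lemma \ref{levi} (ii) its chains are regular, for every diagonal that is possible with the same subsystems and weights. If the two spans had a common line, we could move the diagonal parallel to that line until it reached the boundary of one of the two compact sets of endpoints. This contradicts Lemma \ref{levi} (i).
\end{proof}

\subsection{Moving the diagonal to a lattice point}

The next proposition is the main step.

\begin{prop}\label{edge}
Let $\la$ be critical, and let $c$ be the largest index of a reduction of $\la$. Let $(\Psi_1,\Psi_2,\mu,\eta)$ be a rigid cut such that $H=\langle\Psi_1,\Psi_2\rangle$ has index $c$. Let $\si$ be the class of $|\mu|$ in $Q/\Z H$, and suppose that $N_\si\ne0$ for the slice $N$ of the first chain. Then there is an integral cut $(\Psi_1^+,\Psi_2,\mu,\eta_0)$ with $\rk\Psi_1^+\le\rk\Psi_1+1$.
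\end{prop}
\begin{proof}
By Lemma \ref{count} there is a root $\al\in\Phi_\si$ whose class is a weight of $Z_{\Psi_1}$ on $N$. Put
$$
\Lambda_1=\Z\Psi_1+\Z\al,\qquad \Lambda_2=\Z\Psi_2,\qquad\Psi_1^+=\Phi\cap\Lambda_1 .
$$
We have $\Z H=\Z\Psi_1\oplus\Z\Psi_2$, and $\al$ generates the quotient $Q/\Z H$, which has order $c$. Hence
$$
\Lambda_1+\Lambda_2=Q,\qquad \Lambda_1\cap\Lambda_2=\Z\ga,
$$
where $\ga$ is the $\Z\Psi_2$-component of $c\al$.

Write $|\mu|-\al=p_1+p_2$ with $p_j\in\Z\Psi_j$, and define
$$
\eta_0=|\mu_I|-\al-p_1=-|\mu_J|+p_2 .
$$
This point satisfies both integrality conditions. The difference $\eta-\eta_0$ lies in $\R\Psi_2$ and in $\al+\R\Psi_1$, so it equals $\ga/c$. Put $\eta_t=\eta_0+t\ga$, and call $t$ \emph{feasible} if
$$
\eta_t\in F(\Psi_1^+,\mu_I)\quad\text{and}\quad-\eta_t\in F(\Psi_2,\mu_J).
$$
We must show that $0$ is feasible.

The feasible set is closed. It contains all $t\le1/c$ that are close to $1/c$. For the first chain this follows from Lemma \ref{move}, and for the second from Lemma \ref{levi} (i). Let $t$ be the least nonnegative number such that all of $[t,1/c]$ is feasible. Then $t<1/c$.

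Suppose $t>0$. Then one of the two endpoints is not an interior point of its set of endpoints. Let $j$ be the number of that chain, and $j'$ the number of the other. By Lemma \ref{levi} we can replace the subsystem of the $j$-th chain by a subsystem $\Psi'\subset\Lambda_j$ of smaller rank. In doing so we change its weights only by elements of $\Lambda_j$. Comparing the new affine space of endpoints with $\eta_0$, we find
$$
t\ga\in\Lambda_j+\R\Psi' .
$$
Choose a surjective homomorphism $f:\Lambda_j\to\Z$ that vanishes on $\Psi'$. Then $tf(\ga)\in\Z$. Since $0<t<1/c$, either $f(\ga)=0$ or $|f(\ga)|>c$.

The new cut gives a reduction with root lattice $\Z\Psi'+\Lambda_{j'}$, and
$$
Q/(\Z\Psi'+\Lambda_{j'})\cong\Lambda_j/(\Z\Psi'+\Z\ga)
$$
maps onto $\Z/f(\ga)\Z$. So this reduction has index greater than $c$, a contradiction.
\end{proof}

\section{Saturation for $Spin(2m)$}\label{SD}

Let $\Phi=D_m$ with $m\ge4$. By Lemma \ref{crit}, every proper reduction of a critical tuple has index $2$, and its subsystem is $H=D_a\times D_b$ with $a+b=m$ and $a,b\ge2$. For the nonzero class $\si$, the set $\Phi_\si$ consists of the weights of $\C^{2a}\otimes\C^{2b}$.

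\subsection{A dimension count}

\begin{lem}\label{scott}
Let $X_1,\dots,X_n$ be skew-symmetric operators on a Euclidean space $U$, with sum zero and no common kernel. Then $\sum\rk X_i\ge2\dim U$.
\end{lem}
\begin{proof}
Suppose a vector lies in the nonnegative spectral subspace of every Hermitian operator $\sqrt{-1}X_i$. Since the operators sum to zero, it is killed by all of them, and so it is zero. The codimensions $\frac12\rk X_i$ of these subspaces therefore add up to at least $\dim U$.
\end{proof}

A spectral multiplicity count with the same purpose as the next lemma is used for triples in \cite{OAI}.

\begin{lem}\label{dcount}
If $(H,\mu)$ is a proper reduction of a critical tuple, then $\sum_{i=1}^n n_\si(\mu_i)>\#\Phi_\si$.
\end{lem}
\begin{proof}
Let $(X_i)$ be a polygon in $\mathfrak{so}(2a)\oplus\mathfrak{so}(2b)$ that realizes the reduction. For a space $U$ on which the $X_i$ act, put $R(U)=\sum_i\rk(X_i|U)$. We must show that
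$$
R(\R^{2a}\otimes\R^{2b})>2\dim(\R^{2a}\otimes\R^{2b}).
$$

Every reduction has full rank, so the polygon has zero centralizer in $\mathfrak{so}(2m)$. Hence $\R^{2m}$ is a sum of pairwise nonisomorphic, absolutely irreducible invariant subspaces. For two distinct summands $U$ and $U'$, Lemma \ref{scott} gives $R(U\otimes U')\ge2\dim U\dim U'$. At most one summand is a line, so each of $\R^{2a}$ and $\R^{2b}$ contains a summand that is not a line. It is therefore enough to prove strict inequality when $d=\dim U$ and $d'=\dim U'$ both exceed $1$.

By Lemma \ref{scott},
\begin{equation}\label{sq}
R(U\otimes U)=2R(\Lambda^2U)+R(U)\ge2d(d-1)+2d=2d^2.
\end{equation}
Let $u_i$ be the vector, indexed by eigenvalues, whose entries are the multiplicities for $X_i|U$ divided by $d$. Define $u_i'$ in the same way for $U'$. The spectra are symmetric about $0$, so \eqref{sq} says that $\sum(1-|u_i|^2)\ge2$. Therefore
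\begin{align*}
\frac{R(U\otimes U')}{dd'}&=\sum(1-u_i\cdot u_i')\\
&=\tfrac12\sum(1-|u_i|^2)+\tfrac12\sum(1-|u'_i|^2)+\tfrac12\sum|u_i-u_i'|^2\ \ge2 .
\end{align*}

Suppose equality holds. Then $u_i=u_i'$ for all $i$, and \eqref{sq} is an equality for both $U$ and $U'$. The latter says that the dimension vectors attached to $U$ and $U'$ on the star-shaped quiver of the eigenspace flags are isotropic for the Tits form. An irreducible tuple of matrices with sum zero cannot have a divisible isotropic dimension vector \cite[Theorem 1]{CB}. The two vectors are proportional, so they are equal. Thus $d=d'$, and $X_i|U$ and $X_i|U'$ have the same spectrum.

Since $R(U)=2d$, at most one $X_i|U$ is invertible. Indeed, if two were, all the others would vanish and $U$ would not be absolutely irreducible. We may therefore identify $U$ with $U'$ so that $X_i|U$ and $X_i|U'$ are $SO(d)$-conjugate for every $i$.

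Since $R(\Lambda^2U)=2\dim SO(d)$, the $SO(d)$-orbit of $(X_i|U)$ is open in the zero level of the momentum map on the product of these adjoint orbits. That level is connected \cite{Kir}, so it is a single orbit. Hence $U\cong U'$, a contradiction.
\end{proof}

\subsection{The longest diagonal}

We now prove Theorem \ref{D}. Take a counterexample $\la$ with $m$ least, and then with $n$ least. Proper subsystems have components of type $A$ or of type $D_{m'}$ with $m'<m$, so $\la$ is critical. The theorem holds for $n\le3$ by \cite{KKM,Kie,OAI}. Thus $n\ge4$.

Let $I=\{1,2\}$. It suffices to find an integral cut along $I$. For then $(\la_1,\la_2,-\eta)$ and $(\eta,\la_3,\dots,\la_n)$ are admissible, after being made dominant, and have fewer than $n$ entries. Both have invariants, and contracting these along $V(\eta)$ gives an invariant for $\la$.

Choose a polygon for which $|X_1+X_2|$ is as large as possible, with $\eta=X_1+X_2\in\ft$. By Lemma \ref{levi} there is a cut $(\Psi_1,\Psi_2,\mu,\eta)$ with regular chains. Let $\fm^1,\fm^2\subset\fk_\eta$ and $N^1,N^2$ be the spaces attached to these chains in \S\ref{Sopen}.

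We claim that $\fm^1\cap\fm^2=0$. For small $u$ in this intersection, \eqref{mgs} gives polygons with diagonals $\eta+u$ and $\eta-u$. If $u\ne0$, one of these is longer than $\eta$. This proves the claim. Since $\R\Psi_j\subset\fm^j$, the cut is rigid.

Put $H=\langle\Psi_1,\Psi_2\rangle$. If $H=\Phi$, write $|\mu|=p_1+p_2$ with $p_j\in\Z\Psi_j$. Rigidity gives $\eta=|\mu_I|-p_1$, and the cut is integral.

Otherwise $H$ has index $2$, which is the largest index. By the claim, $\dim\fm^1_\si+\dim\fm^2_\si$ is at most the number of roots in $\Phi_\si$ orthogonal to $\eta$. Lemmas \ref{count} and \ref{dcount} now give
$$
\dim N^1_\si+\dim N^2_\si\ \ge\ \sum_{i=1}^n n_\si(\mu_i)-\#\Phi_\si\ >0 .
$$
So Proposition \ref{edge} applies, possibly after $I$ and $J$ are exchanged. \qed

\section{Saturation for $E_6$, $E_7$ and $E_8$}\label{SE}

\subsection{Seven sides are enough to open a chain}

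Let $H$ be as in Lemma \ref{crit}, and let $\si$ be a generator of $Q/\Z H$. The roots in $\Phi_\si$ are the weights of an irreducible minuscule representation of $K_H$. Up to diagram automorphisms of $H$, the possibilities are as follows \cite[\S8.13]{Wo}. We denote a representation by its dimension, and $\Lambda^km$ is an exterior power of the standard representation of $SL_m$.
$$
\begin{array}{c|llll}
E_6& 2\otimes\Lambda^36& 3\otimes3\otimes3\\
E_7& 2\otimes32&\Lambda^48&3\otimes\Lambda^26&2\otimes4\otimes4\\
E_8& 2\otimes56&128&3\otimes27&\Lambda^39\\
&4\otimes16&2\otimes\Lambda^28&5\otimes\Lambda^25&2\otimes3\otimes6
\end{array}
$$
Here $16$, $32$, $128$ are half-spin representations of $D_5$, $D_6$, $D_8$, and $27$, $56$ are the minuscule representations of $E_6$, $E_7$.

\begin{lem}\label{seventh}
For every nonzero $\xi\in\ft$ we have $n_\si(\xi)>\frac17\#\Phi_\si$.
\end{lem}
\begin{proof}
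Choose $\al\in\Phi_\si$ uniformly at random and put $x=(\al,\xi)$. This is a sum of independent variables of mean zero, one for each simple factor, and not all of them vanish. We write $\langle\,\cdot\,\rangle$ for the mean.

Suppose first that each summand $y$ satisfies
\begin{equation}\label{kurt}
\langle y^4\rangle\le3\langle y^2\rangle^2 .
\end{equation}
By independence $x$ satisfies the same inequality. We use the fourth moment method, as in \cite{HLNZ}. Scale $x$ so that $\langle x^2\rangle=\frac12$. The polynomial
$$
q(x)=x(x+1)^2(2-x)=2x+3x^2-x^4
$$
is at most $0$ for $x\le0$, and at most $5$ everywhere. Since $\langle q(x)\rangle\ge\frac34$, the probability that $x>0$ is at least $\frac3{20}>\frac17$.

We next check \eqref{kurt} for every factor in the table except $5$ and $6$.
\begin{itemize}
\item For the standard representation of $SL_m$ we have $y^2\le(m-1)\langle y^2\rangle$. This suffices for $m\le4$.
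\item For the half-spin representations, $y$ is a linear combination of random signs, any four of which are independent. This gives \eqref{kurt}.
\item For $27$ and $56$, the ratio $\langle y^4\rangle/\langle y^2\rangle^2$ is constant, because the Weyl group has no basic invariant of degree $4$. Its value at a root is $27/12$ and $56/24$ respectively.
\item For $\Lambda^km$, let $p_j$ be the power sums of the $m$ coordinates, so that $p_1=0$. Then
\begin{align*}
\tbinom mk\langle y^2\rangle&=\tbinom{m-2}{k-1}p_2,\\
\tbinom mk\langle y^4\rangle&=3\tbinom{m-4}{k-2}p_2^2+\Bigl[\tbinom{m-4}{k-1}-4\tbinom{m-4}{k-2}+\tbinom{m-4}{k-3}\Bigr]p_4 .
\end{align*}
In our cases the bracket is at most $0$, and $p_4\ge p_2^2/m$. For $\Lambda^25$, $\Lambda^26$, $\Lambda^28$, $\Lambda^36$, $\Lambda^39$, $\Lambda^48$ the ratio is therefore at most $\frac83,\frac52,\frac73,\frac{25}9,\frac83,\frac{14}5$ respectively.
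\end{itemize}

There remain the cases in which $\xi$ acts nontrivially on the factor $c=5$ or $c=6$, with eigenvalues $a_1,\dots,a_c$. The weights of the complementary factor split into $c$-tuples with sum zero. For $\Lambda^25$ we take the sides and the diagonals of a pentagon, and for $2\otimes3$ we take all six weights. Let $u_1,\dots,u_c$ be the values of $\xi$ on such a tuple.

For a permutation $\pi$, the numbers $a_i+u_{\pi(i)}$ sum to zero. So one of them is positive unless all vanish. The proportion $z$ of permutations for which all vanish is $0$ or $\prod m_j!/c!$. In the second case $u$ is not constant, and the $m_j$ are the multiplicities of its values. For $c=5$ this gives $z\le\frac15$. For $c=6$ no value on $2\otimes3$ has multiplicity exactly $5$, so $z\le\frac1{15}$. Averaging over $\pi$, the proportion of positive sums $a_i+u_j$ is at least $(1-z)/c$. This is at least $\frac4{25}$ for $c=5$ and at least $\frac7{45}$ for $c=6$. Both numbers exceed $\frac17$.
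\end{proof}

Combining this with the previous sections, we obtain

\begin{prop}\label{seven}
Let $\la$ be a critical tuple in type $E$, and let $H$ be the subsystem of a reduction of largest index. Let $I$ consist of seven indices with $\la_i\ne0$. Suppose there is a cut along $I$ with $\Psi_1,\Psi_2\subset H$. Then there is an integral cut along $I$ whose first subsystem has rank at most $\rk\Psi_1+1$ and whose second subsystem lies in $H$.
\end{prop}
\begin{proof}
By Lemma \ref{rigid} we may assume that the cut is rigid. The subsystem $\langle\Psi_1,\Psi_2\rangle$ lies in $H$, so it equals $H$ by maximality of the index. By Lemma \ref{crit}, the class $\si$ of $|\mu|$ is a generator. Lemmas \ref{count} and \ref{seventh} give $N_\si\ne0$ for the first chain. Now apply Proposition \ref{edge}.
\end{proof}

Note that a cut with $\Psi_1=\Psi_2=H$ exists along every $I$. To obtain it, conjugate a polygon in $\fk_H$ by $K_H$ so that its diagonal lies in $\ft$.

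\subsection{Completion of the proofs}

We prove Theorem \ref{E} for $E_6$, $E_7$, $E_8$ in this order. Suppose that $\la$ satisfies its hypotheses and has no invariant.

A component of a proper subsystem has type $A$, type $D$, or a smaller type $E$. The projection of an essential weight to a component of type $E$ is again essential. By Theorem \ref{D} and the cases already proved, $\la$ is therefore critical. Let $H$ be the subsystem of a reduction of largest index.

Choose disjoint sets $I$ and $I'$, each consisting of seven indices of essential weights. We claim that along one of them there is a cut inside $H$ whose first subsystem has rank at most $4$. By Lemma \ref{rigid} there is a rigid cut along $I$ with $\Psi_1,\Psi_2\subset H$. If $\rk\Psi_1\le4$ we are done. Otherwise $\rk\Psi_2\le3$. In the polygon given by this cut, all sides lie in $\fk_H$, and those indexed by $I'$ lie in $\fk_{\Psi_2}$. Conjugating the polygon by $K_{\Psi_2}$, we bring the sum of the latter sides into $\ft$. This is a cut along $I'$ with subsystems $\Psi_2$ and $H$, and the claim follows.

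After renaming, Proposition \ref{seven} gives an integral cut $(\Psi_1,\Psi_2,\mu,\eta)$ along $I$ with $\rk\Psi_1\le5$ and $\Psi_2\subset H$.

The subsystem $\Psi_1$ has components of types $A$ and $D$ only. Hence $(\mu_I,-\eta)$ has an invariant for $K_{\Psi_1}$.

By the table, $\Psi_2$ can have a component of type $E$ only when $\Phi=E_8$. That component is $E_6$ or $E_7$, and $J$ then contains at least $21-7=14$ indices of essential weights. So in every case $(\mu_J,\eta)$ has an invariant for $K_{\Psi_2}$.

By Theorem \ref{transfer},
$$
V(\eta)\subset\bigotimes_{i\in I}V(\la_i)\qquad\text{and}\qquad V(\eta)^*\subset\bigotimes_{j\in J}V(\la_j).
$$
Thus $\la$ has an invariant, and Theorem \ref{E} is proved. \qed

\medskip
Finally we prove Theorem \ref{eight}. Take a counterexample in type $E$ with the rank least, and then with $n$ least. It is critical, all its weights are nonzero, and $n\ge9$ by hypothesis. Proposition \ref{seven} gives an integral cut along a set of seven indices. The two resulting admissible tuples have $8$ and $n-6$ entries, so both have invariants. Contracting these gives an invariant for $\la$, a contradiction. \qed

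\begin{thebibliography}{HLNZ}

\bibitem[BdS]{BdS} A. Borel and J. de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. 23 (1949).

\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[CB]{CB} W. Crawley-Boevey, \emph{On matrices in prescribed conjugacy classes with no common invariant subspace and sum zero}, Duke Math. J. 118 (2003).

\bibitem[De]{De} V. Deodhar, \emph{On some geometric aspects of Bruhat orderings I}, Invent. Math. 79 (1985).

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Birkh\"auser, 1993.

\bibitem[FG]{FG} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

\bibitem[FK]{FK} I. Frenkel and V. Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. 62 (1980).

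\bibitem[Fu]{Fu} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. RIMS 47 (2011).

\bibitem[GoS]{GoS} A. Goncharov and L. Shen, \emph{Geometry of canonical bases and mirror symmetry}, Invent. Math. 202 (2015).

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, \emph{A normal form for the moment map}, in: Differential geometric methods in mathematical physics, Reidel, 1984.

\bibitem[Ha]{Ha} T. Haines, \emph{Structure constants for Hecke and representation rings}, Int. Math. Res. Not. 2003, no. 39.

\bibitem[HLNZ]{HLNZ} S. He, Z.-Q. Luo, J. Nie and S. Zhang, \emph{Semidefinite relaxation bounds for indefinite homogeneous quadratic optimization}, SIAM J. Optim. 19 (2008).

\bibitem[KKM]{KKM} M. Kapovich, S. Kumar and J. Millson, \emph{The eigencone and saturation for Spin(8)}, Pure Appl. Math. Q. 5 (2009).

\bibitem[KLM1]{KLM1} M. Kapovich, B. Leeb and J. Millson, \emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity}, J. Differential Geom. 81 (2009).

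\bibitem[KLM2]{KLM2} M. Kapovich, B. Leeb and J. Millson, \emph{Polygons in buildings and their refined side lengths}, Geom. Funct. Anal. 19 (2009).

\bibitem[KLM3]{KLM3} M. Kapovich, B. Leeb and J. Millson, \emph{The generalized triangle inequalities in symmetric spaces and buildings with applications to algebra}, Mem. Amer. Math. Soc. 192 (2008).

\bibitem[KM1]{KM1} M. Kapovich and J. Millson, \emph{The symplectic geometry of polygons in Euclidean space}, J. Differential Geom. 44 (1996).

\bibitem[KM2]{KM2} M. Kapovich and J. Millson, \emph{Structure of the tensor product semigroup}, Asian J. Math. 10 (2006).

\bibitem[KM3]{KM3} M. Kapovich and J. Millson, \emph{A path model for geodesics in Euclidean buildings and its applications to representation theory}, Groups Geom. Dyn. 2 (2008).

\bibitem[KMT]{KMT} M. Kapovich, J. Millson and T. Treloar, \emph{The symplectic geometry of polygons in hyperbolic 3-space}, Asian J. Math. 4 (2000); arXiv:math/9907143.

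\bibitem[Kas]{Kas} M. Kashiwara, \emph{On crystal bases}, in: Representations of groups (Banff, 1994), CMS Conf. Proc. 16, 1995.

\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.

\bibitem[Kie]{Kie} J. Kiers, \emph{On the saturation conjecture for Spin(2n)}, Exp. Math. 30 (2021).

\bibitem[Kir]{Kir} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.

\bibitem[KT]{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I}, J. Amer. Math. Soc. 12 (1999).

\bibitem[Ku]{Ku} S. Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. 93 (1988).

\bibitem[Mar]{Mar} C.-M. Marle, \emph{Mod\`ele d'action hamiltonienne d'un groupe de Lie sur une vari\'et\'e symplectique}, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985).

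\bibitem[Mat]{Mat} O. Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. 69 (1989).

\bibitem[MPR]{MPR} P.-L. Montagard, B. Pasquier and N. Ressayre, \emph{Two generalizations of the PRV conjecture}, Compos. Math. 147 (2011).

\bibitem[Na]{Na} H. Nakajima, \emph{Quiver varieties and Kac--Moody algebras}, Duke Math. J. 91 (1998).

\bibitem[OAI]{OAI} OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026, github.com/openai/math.

\bibitem[Sa]{Sa} Y. Saito, \emph{Crystal bases and quiver varieties}, Math. Ann. 324 (2002).

\bibitem[SV]{SV} V. Schechtman and A. Varchenko, \emph{Arrangements of hyperplanes and Lie algebra homology}, Invent. Math. 106 (1991).

\bibitem[Va]{Va} M. Varagnolo, \emph{Quiver varieties and Yangians}, Lett. Math. Phys. 53 (2000).

\bibitem[Wo]{Wo} J. Wolf, \emph{Spaces of constant curvature}, 6th ed., AMS Chelsea, 2011.

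\end{thebibliography}
\end{document}
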